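\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathbb D}

\title{Higher conformal spectrum and harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study metrics maximizing the higher eigenvalues of the Laplace--Beltrami
operator in a conformal class on a closed surface $M$ of negative Euler
characteristic. The first eigenvalue always has a maximizer, while the others are
known to have one under a gap condition. We prove that if the hyperbolic metric of
the class has systole at least $\eps$, then a positive proportion of the first
$2|\chi(M)|$ eigenvalues have maximizers, the proportion depending only on $\eps$.
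These metrics are smooth outside finitely many conical singularities and are
induced by harmonic maps into spheres. The result also holds with high probability
for a random conformal class of large genus.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed connected surface and $g$ a Riemannian metric on it. We show
in this paper that, when the genus is large and the conformal class $[g]$ is not
too degenerate, this one class contains maximizing metrics for many different
eigenvalues. Write $A_g(M)$ for the area and
$$0=\lambda_0(g)<\lambda_1(g)\leq\lambda_2(g)\leq\dots$$
for the eigenvalues of $-\Delta_g$. The conformal spectrum is the sequence
$$\Lambda_k=\Lambda_k(M,[g])=\sup_{g'\in[g]}\lambda_k(g')A_{g'}(M),$$
where $g'$ ranges over smooth metrics. These numbers are finite by Yang and Yau
\cite{YY} and Korevaar \cite{Ko}. Hersch \cite{H} found $\Lambda_1=8\pi$ on the
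sphere, and Colbois and El Soufi \cite{CE} proved that in general
$$\Lambda_k\geq\Lambda_{k-1}+8\pi .$$

Nadirashvili and Sire \cite{NS1} proved that if $\Lambda_1>8\pi$, then $\Lambda_1$
is attained by a metric with finitely many conical singularities, whose
eigenfunctions define a harmonic map into a sphere. Petrides \cite{P1} gave
another proof and showed that the hypothesis holds on every surface other than the
sphere. For $k\geq2$ the same conclusion holds under the condition
\begin{equation}\label{gap}
\Lambda_k>\Lambda_{k-1}+8\pi,
\end{equation}
by \cite{NS2,P2,KNPP2}; see also the short proof of Vinokurov \cite{V}.

Condition \eqref{gap} compares two unknown quantities, and it can fail. It fails
for all $k\geq2$ on the sphere \cite{KNPP1} and on the projective plane \cite{Ka},
and for $k=2$ on the equilateral torus \cite{Pi}. It has been verified in special
classes, for instance for $k=2$ on two tori joined by a thin neck
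\cite{P2,KNPP2}. Two questions remain:
\begin{itemize}
\item does a general conformal class of large genus contain maximizers for
eigenvalues other than the first?
\item if so, for how many of them?
\end{itemize}

Our purpose is to answer the first question and to give a lower bound, linear in
the genus, for the second. We prove that if the excess $\Lambda_n-8\pi n$ is at
least a fixed multiple of $|\chi(M)|$ for some $n$, then so is the number of
attained conformal eigenvalues. This parallels the theorem of \cite{NS1}, where a
positive excess yields one maximizer. We then verify the hypothesis in every
conformal class in which a fixed fraction of the handles is not pinched. As far as
we know, no lower bound tending to infinity with the genus was available for such
classes.

One would like a bound $c|\chi(M)|$ with a universal $c$ in \emph{every} conformal
class. We have not proved this: our constant degenerates when almost all handles
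are pinched. Our argument also does not tell which indices $k\geq2$ are attained.

We mention also the recent preprint \cite{X}, which gives a criterion for
infinitely many conformal eigenvalues to be attained in dimensions at least three.
The surfaces treated here are outside its scope.

\section{Notations and results}

From now on $\chi=\chi(M)<0$, and $M$ need not be orientable. We take for $g$ the
metric of curvature $-1$ in its class. Balls $B(x,r)$, areas $|\Omega|$, the
injectivity radius $\inj$ and unmarked integrals refer to $g$. We set
$$A=|M|=2\pi|\chi|,\qquad \Gamma_k=\Lambda_k-8\pi k,\qquad \Lambda_0=\Gamma_0=0 .$$
The letters $C,c$ denote positive constants, universal unless stated otherwise. We
use the results quoted above in the following form.

\begin{theorem}[\cite{CE,NS1,NS2,P2,KNPP2,V}]\label{known}
The sequence $\Gamma_k$ is nondecreasing. If $\Gamma_k>\Gamma_{k-1}$, there is a
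smooth harmonic map $\phi$ from $M$ into a sphere $\mathbb S^{\ell-1}$ such that
$d\phi$ has finitely many zeros and $\overline g=|\nabla\phi|^2g$ satisfies
$$\lambda_k(\overline g)=1,\qquad A_{\overline g}(M)=\Lambda_k .$$
\end{theorem}

We call $k\geq1$ a \emph{gap index} if $\Gamma_k>\Gamma_{k-1}$. For a gap index,
$\Lambda_k$ is thus attained by a metric that is smooth outside finitely many
conical singularities, and the components of $\phi$ are $\lambda_k$-eigenfunctions.

Let $0<\eps\leq1$. We say that $(M,[g])$ is \emph{$\eps$-thick} if one of the
following holds:
\begin{itemize}
\item[(a)] $g$ has no closed geodesic shorter than $\eps$;
\item[(b)] $M$ is orientable of genus $\gamma$, and the closed geodesics shorter
than $\eps$ span a subspace of $H_1(M;\mathbb R)$ of dimension at most
$(1-\eps)\gamma$.
\end{itemize}

Our main result is the following.

\begin{theorem}\label{main1}
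For every $\eps\in(0,1]$ and $\theta>0$ there is $c=c(\eps,\theta)>0$ with the
following property. If $(M,[g])$ is $\eps$-thick and $\theta|\chi|\geq2$, then at
least $c|\chi|$ of the integers $k\in[1,\theta|\chi|]$ are gap indices. For each
of them, $\Lambda_k$ is attained by a metric with finitely many conical
singularities, induced by a harmonic map into a sphere.
\end{theorem}

The choice $\theta=2$ covers all topological types with $\chi<0$. Theorem
\ref{main1} will be deduced from a criterion that makes no assumption on closed
geodesics.

\begin{theorem}\label{main2}
For every $\eta\in(0,1]$ there is $c=c(\eta)>0$ with the following property. If
$$\Lambda_n-8\pi n\geq\eta|\chi|$$
for some integer $n\geq\eta|\chi|$, then at least $c|\chi|$ of the integers
$k\in[1,n]$ are gap indices.
\end{theorem}

Since $\Gamma_n$ is nondecreasing, one can always arrange that $n\geq\eta|\chi|$.

\begin{cor}
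There is a universal $c>0$ such that, with Weil--Petersson probability tending to
one as $\gamma\to\infty$, a Riemann surface of genus $\gamma$ has at least
$c\gamma$ attained conformal eigenvalues. In particular it carries at least
$c\gamma$ harmonic maps into spheres with pairwise distinct energies. The same
holds for all finite unramified covers of a fixed Riemann surface of genus at
least two, with $c$ depending only on that surface.
\end{cor}

\begin{proof}
The number of primitive closed geodesics of length at most $1$ converges in law to
a Poisson variable \cite{MP}. Hence (b) holds for $\eps=1/2$ with probability
tending to one. Passing to a cover does not decrease the systole, so covers satisfy
(a) with a common $\eps$. Apply Theorem \ref{main1} with $\theta=2$. The map
attached to a gap index $k$ has $\int|\nabla\phi|^2=\Lambda_k$, and $\Lambda_k$ is
strictly increasing.
\end{proof}

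As in \cite{NS1,GNS}, the proofs use Schr\"odinger operators whose potential may
change sign. A \emph{potential} $\nu$ is the sum of a function in $L^\infty(M)$ and
of finitely many measures with smooth density on smooth closed curves. We put
$$Q_\nu(f)=\int_M|\nabla f|^2-\int_M f^2\,d\nu ,$$
and we let $N(\nu)$ be the maximal dimension of a subspace of $C^\infty(M)$ on
which $Q_\nu$ is negative definite. For a gap index $k$, the function
$V=|\nabla\phi|^2$ of Theorem \ref{known} satisfies
\begin{equation}\label{maxpot}
N(V)\leq k,\qquad \int_M V=\Lambda_k .
\end{equation}

To count gap indices we bound the increments of $\Gamma_k$ from above and their sum
from below. There are three steps.
\begin{enumerate}
\item If an increment is large, then the corresponding form $Q_V$ is nonnegative on
all balls of a large radius.
\item Such a potential, if its mass is comparable to $A$, can be improved by an
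amount comparable to $A$. So the last large increment is followed by many bounded
positive ones. This gives Theorem \ref{main2}.
\item On a thick surface we insert many small spheres, each contributing a definite
amount more than $8\pi$. This verifies the hypothesis of Theorem \ref{main2}.
\end{enumerate}

\section{Construction of competing potentials and estimates}

Lower bounds for the conformal spectrum will come from the next lemma. It is
essentially contained in \cite{GNS,KNPP2}, and the Appendix has a short proof.

\begin{lemma}\label{signed}
Every potential $\nu$ satisfies $\nu(M)\leq\Lambda_{N(\nu)}$. Equivalently,
$\Gamma_{N(\nu)}\geq\nu(M)-8\pi N(\nu)$.
\end{lemma}

For smooth $V,h,f$, integration by parts gives
\begin{equation}\label{ground}
Q_V(hf)=\int h^2|\nabla f|^2-\int (h\Delta h+Vh^2)f^2 .
\end{equation}
In particular, if $h>0$ and $-\Delta h-Vh=Wh$ on an open set $\Omega$, then
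$Q_V(f)\geq\int Wf^2$ for $f\in C_c^\infty(\Omega)$. We also need the bound
\begin{equation}\label{thin}
|\{\inj\leq\rho\}|\leq C\rho A\qquad(\rho>0).
\end{equation}
It follows from the collar theorem \cite[Chapter 4]{Bu}, applied to the orientable
double cover if $M$ is not orientable.

\subsection{Measure estimates}

We say that $V$ is \emph{$R$-stable} if $Q_V\geq0$ on $C_c^\infty(B(x,R))$ for
every $x\in M$.

\begin{lemma}\label{jump}
For every $R\geq1$ there is $J=J(R)>0$ such that every smooth $V\geq0$ that is not
$R$-stable satisfies
$$\int_M V\leq\Lambda_{N(V)-1}+J .$$
\end{lemma}

\begin{proof}
Since $V$ is bounded, it is $r$-stable for small $r$. We may therefore choose
$r\leq R$ such that $V$ is $(r/2)$-stable but not $r$-stable. Take
$f_0\in C_c^\infty(B(x,r))$ with $Q_V(f_0)<0$.

Balls of radius $s\leq2R$ have area at most $C(R)s^2$. Testing stability with a
cut-off function gives $\int_{B(y,r/4)}V\leq C(R)$ for every $y$. By the
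Bishop--Gromov inequality, $C(R)$ such balls cover $B(x,2r)$. Hence
$\int_{B(x,2r)}V\leq C(R)$.

Let $h$ be smooth with $0\leq h\leq1$ and $|\nabla h|\leq2/r$, equal to $0$ on
$B(x,r)$ and to $1$ outside $B(x,2r)$. Put $V'=h\Delta h+Vh^2$. Then
$$\int V'=\int Vh^2-\int|\nabla h|^2\geq\int V-J$$
with $J$ depending only on $R$. By \eqref{ground}, $Q_V(hf)\leq Q_{V'}(f)$. So
multiplication by $h$ injects any negative subspace of $Q_{V'}$ onto a negative
subspace of $Q_V$, whose elements vanish on $B(x,r)$. Adding $f_0$ to this subspace
gives $N(V')\leq N(V)-1$. Now apply Lemma \ref{signed} to $V'$.
\end{proof}

Suppose that $V\geq0$ is smooth, nonzero and $R$-stable. Since $Q_V(1)<0$, no ball
$B(x,R)$ is the whole of $M$. By \cite[Theorem 1]{FS}, nonnegativity of $Q_V$ on
this ball gives a function $h_x$ with
\begin{equation}\label{hx}
h_x>0,\qquad \Delta h_x+Vh_x=0\quad\text{on }B(x,R).
\end{equation}
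(The completeness assumed in \cite{FS} can be arranged by a conformal change.) The
function $h_x$ lifts to a ball of radius $R$ in $\mathbb H^2$, so the lift of $V$
is also $R$-stable.

\begin{lemma}\label{sup}
There is a universal $C_0$ such that, if $\phi$ is a harmonic map into a unit
sphere and $V=|\nabla\phi|^2$ is $1$-stable, then $V\leq C_0$.
\end{lemma}

\begin{proof}
We work with the lift to $\mathbb H^2$. A logarithmic cut-off gives
$\int_{B(x,r)}V\leq C/\log(1/r)$ for $r\leq1/2$. The Bochner formula gives
$\Delta V\geq-2V-2V^2$, whatever the dimension of the sphere. The small energy
estimate \cite[Theorem 2.2]{S} uses only this inequality. It provides a universal
$\eps_0$ such that $V(x)\leq Cr^{-2}$ whenever $r\leq1/2$ and
$\int_{B(x,r)}V\leq\eps_0$. This applies for a universal value of $r$.
\end{proof}

The next lemma shows that, for a stable potential of large mass, stability is
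strict on a definite part of the surface. It is modeled on Guivarc'h's theorem that
random walks on nonamenable groups are transient at their spectral radius (see
\cite{W}). The weight built from two positive solutions is that of \cite{DFP}.

\begin{lemma}\label{hardy}
For every $\eta\in(0,1]$ there are $a,\rho\in(0,1)$ and $\kappa\in(0,\eta]$ with
the following property. Let $R\geq4$, and let $V$ be smooth and $R$-stable with
$0\leq V\leq C_0$ and $\int V\geq\eta A$. Then there is a measurable set
$E\subset\{\inj>\rho\}$ with $|E|\geq\kappa A$ such that, for every $z\in E$,
$$Q_V(f)\geq a\int_{B(z,\rho)}f^2\qquad\text{for all }f\in C_c^\infty(B(z,R-1)).$$
\end{lemma}

\begin{proof}
Let $X$ be a maximal $\frac12$-separated subset of $M$. By Bishop--Gromov the balls
$B(x,1)$, $x\in X$, have bounded overlap. So there is a Lipschitz partition of
unity $(\psi_x)$ subordinate to them with $\sum|\nabla\psi_x|\leq C$.

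Put $u_x=\log h_x$, so that $V=-\Delta u_x-|\nabla u_x|^2$. Apply the Harnack
inequality and the interior $W^{2,4}$ estimate to the lift of $h_x$. They show
that, for $z\in B(x,1)$, the $C^{0,1/2}$ norm of $\nabla u_x$ on the lifted unit
ball around $z$ is universally bounded. In particular the function
$$\omega(z)=\max\{|\nabla u_x-\nabla u_y|(z):\ x,y\in X\cap B(z,1)\}$$
satisfies $\omega\leq C$. Since $\sum\nabla\psi_x=0$,
$$\eta A\leq\int V\leq-\sum_x\int\psi_x\Delta u_x
=\int\sum_x\nabla\psi_x\cdot\nabla u_x\leq C\int\omega .$$
Hence $|\{\omega\geq\beta\}|\geq2\kappa A$ for some $\beta,\kappa\in(0,\eta]$
depending only on $\eta$. Choose $\rho\in(0,1)$, depending only on $\eta$, so small
that $|\{\inj\leq\rho\}|\leq\kappa A$ and that the H\"older estimate bounds the
oscillation of $|\nabla u_x-\nabla u_y|$ on $B(z,\rho)$ by $\beta/2$. Set
$E=\{\omega\geq\beta\}\cap\{\inj>\rho\}$.

For $z\in E$, choose $x,y$ realizing $\omega(z)$. On $B(z,R-1)$ the function
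$h=\sqrt{h_xh_y}$ satisfies
$$-\Delta h-Vh=\tfrac14|\nabla u_x-\nabla u_y|^2\,h .$$
By \eqref{ground}, the lemma holds with $a=\beta^2/16$.
\end{proof}

\subsection{Control of the eigenfunctions}

We transfer local inequalities to the spectrum of the closed surface by finite
propagation speed, in the manner of \cite{CGT}.

\begin{lemma}\label{wave}
Let $U$ be smooth with $|U|\leq C_0+1$. Let $(\varphi_j)$ be an orthonormal basis of
eigenfunctions of $L=-\Delta-U$, with eigenvalues $\sigma_j$. Let $a,T>0$, $z\in M$
and $0<\rho<1$, with $\rho\leq\inj(z)$. If
$$Q_U(f)\geq a\int_{B(z,\rho)}f^2\qquad\text{for all }f\in C_c^\infty(B(z,T+1)),$$
then
$$\sum_{\sigma_j\leq1}\frac{\varphi_j(z)^2}{\max(\sigma_j,T^{-2})}
\leq\frac{C}{a\rho^2}.$$
\end{lemma}

\begin{proof}
Write $B=B(z,\rho)$ and let $F\in C_c^\infty(B)$. The solution of $w_{tt}+Lw=F$
with zero initial data is
$$w(t)=\sum_j\frac{1-\cos(t\sqrt{\sigma_j})}{\sigma_j}
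\langle F,\varphi_j\rangle\varphi_j ,$$
where the coefficient is read as an entire function of $\sigma_j$. For
$0\leq t\leq T$ it is supported in $B(z,T+1)$. Conservation of energy gives
$\|w_t\|^2+Q_U(w)=2\langle F,w\rangle$. Therefore
$a\|w\|_{L^2(B)}^2\leq2\|F\|\,\|w\|_{L^2(B)}$, and so
$\langle F,w\rangle\leq2\|F\|^2/a$. Averaging over $t\in[0,T]$ gives
$$\sum_j\Psi(\sigma_j)\langle F,\varphi_j\rangle^2\leq\frac2a\|F\|^2,
\qquad \Psi(\sigma)=T^2\,\frac{u-\sin u}{u^3},\quad u=T\sqrt\sigma .$$
The quotient $(u-\sin u)/u^3$ is at least $c/(1+u^2)$ for real $u$, and at least
$1/6$ for imaginary $u$. Thus $\Psi(\sigma)\geq c/\max(\sigma,T^{-2})$ for every
real $\sigma$. By duality, finite sums satisfy
\begin{equation}\label{dual}
\Big\|\sum c_j\varphi_j\Big\|_{L^2(B)}^2\leq\frac2a\sum\frac{c_j^2}{\Psi(\sigma_j)} .
\end{equation}

Let $f=\sum_{\sigma_j\leq1}\Psi(\sigma_j)\varphi_j(z)\varphi_j$. The eigenvalues in
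this sum are universally bounded. Applying \eqref{dual} to $f$ and to $Lf$, we get
$$\|f\|^2_{L^2(B)}+\|\Delta f\|^2_{L^2(B)}\leq Cf(z)/a .$$
The interior elliptic estimate on the embedded ball $B$ bounds $f(z)^2$ by
$C\rho^{-2}$ times the left side. Hence $f(z)\leq C/(a\rho^2)$, as claimed.
\end{proof}

\begin{pro}\label{gain}
For every $\eta\in(0,1]$ there are $R\geq4$ and $\delta>0$ with the following
property. If $V$ is smooth and $R$-stable, with $0\leq V\leq C_0$ and
$\int V\geq\eta A$, then
$$\Gamma_k\geq\int_M V+\delta A\qquad\text{for some }k\leq\eta A .$$
\end{pro}

\begin{proof}
Let $a,\rho,\kappa$ be as in Lemma \ref{hardy}. We will choose $t_0\in(0,1)$, then
$\eps_1\in(0,1)$, then $T\geq\max(2,t_0^{-1/2})$, all depending only on $\eta$. We
set $R=T+2$ and let $E$ be the set given by Lemma \ref{hardy}.

Take a smooth $U$ with $0\leq U\leq V$, equal to $0$ on $\{\inj\leq\eps_1\}$ and to
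$V$ on $\{\inj\geq2\eps_1\}$. By \eqref{thin},
\begin{equation}\label{loss}
\int(V-U)\leq C\eps_1A .
\end{equation}
Let $\sigma_j,\varphi_j$ be the eigenvalues and eigenfunctions of $-\Delta-U$, and
put
$$m(t)=\sum_{\sigma_j\leq t}\int_E\varphi_j^2 .$$
Since $Q_U\geq Q_V$, Lemma \ref{wave} applies at each point of $E$. It gives
$$\int_{t_0}^1\frac{m(t)}{t^2}\,dt\leq
\sum_{\sigma_j\leq1}\frac{\int_E\varphi_j^2}{\max(\sigma_j,t_0)}\leq C_1A,
\qquad C_1=\frac{C}{a\rho^2}.$$
So there is $t\in[t_0,1]$ such that
\begin{equation}\label{scale}
m(t)\leq\frac{C_1\,tA}{\log(1/t_0)} .
\end{equation}

Fix this $t$ and put $s=\kappa t/16$. We estimate the number $n_-$ of eigenvalues
$\sigma_j\leq-s$. Stability gives $Q_{U-s}(f)\geq s\int f^2$ on every ball of radius
$R$. Lemma \ref{wave}, applied to $U-s$ with radius $\eps_1$, yields
$$\sum_{\sigma_j\leq-s}\varphi_j(z)^2\leq\frac{C}{s\eps_1^2T^2}
\qquad\text{if }\inj(z)\geq\eps_1 .$$
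Each of these eigenfunctions satisfies
$s\leq\int U\varphi_j^2\leq C_0\int_{\{\inj\geq\eps_1\}}\varphi_j^2$. Hence
\begin{equation}\label{neg}
n_-\leq\frac{CA}{s^2\eps_1^2T^2}\leq\frac{CA}{\kappa^2t_0^2\eps_1^2T^2}.
\end{equation}

Our competitor is
$$V'=U-2s+\tfrac t2\mathbf 1_E,\qquad\text{so that}\qquad
\int V'\geq\int U+\tfrac38\kappa tA .$$
Let $f$ be orthogonal to the $\varphi_j$ with $\sigma_j\leq-s$. Write $f=f_1+f_2$,
where $f_1$ has spectrum in $(-s,t]$ and $f_2$ in $(t,\infty)$. Then
$$Q_{V'}(f)\geq s\|f_1\|^2+t\|f_2\|^2-t\int_E(f_1^2+f_2^2)
\geq s\|f_1\|^2-t\int_Ef_1^2 .$$
The nonnegative form $f_1\mapsto\int_Ef_1^2$ has trace at most $m(t)$. So at most
$16m(t)/\kappa$ of its eigenvalues exceed $s/t=\kappa/16$, and
$$N(V')\leq n_-+16m(t)/\kappa .$$

We now fix the constants. By \eqref{scale}, we can choose $t_0$ so that
$8\pi\cdot16m(t)/\kappa\leq\kappa tA/8$. By \eqref{loss}, we can then choose
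$\eps_1$ so that $\int(V-U)\leq\kappa t_0A/16$. By \eqref{neg}, we can finally
choose $T$ so that $8\pi n_-\leq\kappa t_0A/16$. Then
$N(V')\leq\kappa A\leq\eta A$ and
$$\int V'-8\pi N(V')\geq\int V+\tfrac18\kappa t_0A .$$
Lemma \ref{signed} gives the result with $\delta=\kappa t_0/8$.
\end{proof}

\subsection{Insertion of spheres}

We start with a model potential on the unit disc $\DD$. It describes a small sphere
with two cone angles slightly larger than $2\pi$. We write $\tilde f$ for the
harmonic function in $\DD$ with the same boundary values as $f$.

\begin{lemma}\label{model}
For every $b\in(0,1/4)$ there are $q\in(1,2)$, $r\in(0,1)$ and a potential $\nu_b$
on $\overline\DD$, of mass at least $8\pi q$, with the following property. Every
$f\in C^\infty(\overline\DD)$ with mean zero on the circle $|z|=r$ satisfies
$$\int_\DD|\nabla f|^2-\int f^2d\nu_b\geq
(1-b)\int_\DD|\nabla\tilde f|^2-\frac{2\pi}{1-b}|\nabla\tilde f(0)|^2 ,$$
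where the metric on $\DD$ is Euclidean.
\end{lemma}

\begin{proof}
Write $z=e^{t+i\vartheta}$ with $t\leq0$. For $\tau\in(0,1)$ put
$$q=1+b(1-\tau),\qquad y(t)=\tanh\big(q(t-\log r)\big),\qquad
a_0=\frac{q(1-\tau^2)}\tau,$$
where $r$ is determined by $y(0)=\tau$. Define
$$\nu_b=2q^2(1-y^2)\,dt\,d\vartheta+a_0\,d\vartheta|_{t=0}.$$
The first term has bounded density in $\DD$, because $q>1$. The total mass is
$2\pi q(1+\tau)^2/\tau\geq8\pi q$.

For integers $m\geq0$, the function $u_m=e^{mt}(m-qy)$ solves
$-u''+m^2u=2q^2(1-y^2)u$. For $m\geq1$ it is positive on $(-\infty,0]$, since
$1-q\tau=(1-\tau)(1-b\tau)>0$. The function $u_0$ has a single simple zero, at
$t=\log r$, where the zeroth Fourier coefficient of $f$ vanishes too. So for each
real Fourier coefficient $f_m(t)$ of $f$ of order $m$, the ratio $f_m/u_m$ is
smooth. Integration by parts gives
\begin{multline*}
\int_{-\infty}^0\big(f_m'^2+m^2f_m^2-2q^2(1-y^2)f_m^2\big)\,dt-a_0f_m(0)^2\\
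=\int_{-\infty}^0u_m^2\big((f_m/u_m)'\big)^2dt+d_mf_m(0)^2 ,
\end{multline*}
where
$$d_m=\frac{u_m'(0)}{u_m(0)}-a_0=m-\frac{q^2(1-\tau^2)}{m-q\tau}-a_0 .$$
The boundary term at $-\infty$ vanishes, because $f_m\to0$ for $m\geq1$ and
$u_0'/u_0\to0$.

We have $d_0=0$. As $\tau\to1$, we have $d_1\to1-\frac2{1-b}$, and $d_m-m\to0$
uniformly in $m\geq2$. Fix $\tau$ so close to $1$ that
$$d_1\geq1-b-\tfrac2{1-b},\qquad d_m\geq(1-b)m\quad(m\geq2).$$
With the same normalization, the corresponding mode of $\tilde f$ has energy
$mf_m(0)^2$. The modes of order one carry total energy
$\pi|\nabla\tilde f(0)|^2$. Summing over the modes proves the lemma.
\end{proof}

Let $\Pi$ be the orthogonal projection of square integrable $1$-forms on $M$ onto
exact forms. A \emph{disc} is an open set $D\subset M$ with a conformal coordinate
$z:D\to\DD$ that extends to a neighborhood of $\overline D$. To a disc we attach
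the two-dimensional space $\mathcal A_D$ of forms
$$\alpha_\xi=\mathbf 1_D\operatorname{Re}(\bar\xi\,dz),\qquad\xi\in\mathbb C .$$
On the sphere, exactly half of the squared norm of $\alpha_\xi$ is exact when $D$
is a round disc. The topology of $M$ lowers this fraction. Detecting such a gain
through the Green function goes back to Petrides' proof that $\Lambda_1>8\pi$
\cite{P1}.

\begin{lemma}\label{discs}
For every $\eps\in(0,1]$ there are $b\in(0,1/4)$ and $c>0$ such that every
$\eps$-thick surface contains at least $cA$ discs $D$, with disjoint closures,
satisfying
$$\|\Pi\alpha\|^2\leq(\tfrac12-2b)\|\alpha\|^2\qquad
\text{for all }\alpha\in\mathcal A_D .$$
\end{lemma}

\begin{proof}
\emph{Step 1: the Green function.} In a conformal coordinate $z$ with
$g=e^{2u}|dz|^2$, write the Green function of $-\Delta$ as
$$G(z,w)=-\tfrac1{2\pi}\log|z-w|+H(z,w).$$
The function $H$ is smooth and symmetric, and its Euclidean Laplacian in $z$ is
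$e^{2u(z)}/A$. So its mixed second derivatives are harmonic in each variable.
Define $\Theta_z\in\mathbb R$ and $S_z\in\mathbb C$ by
$$\partial_\xi\partial'_\xi H(0,0)=\operatorname{Re}(S_z\xi^2)-\Theta_z|\xi|^2 ,$$
where the two directional derivatives act on the first and second variable.

For a disc we have $\|\alpha_\xi\|^2=\pi|\xi|^2$, and $\|\Pi\alpha_\xi\|^2$ is the
Green energy of the measure $\operatorname{Re}(\bar\xi z)\,d\vartheta$ on
$\partial D$. The logarithm contributes $\frac\pi2|\xi|^2$ to this energy. By the
divergence theorem and the mean value property, $H$ contributes
$\pi^2\partial_\xi\partial_\xi'H(0,0)$. Thus
\begin{equation}\label{ratio}
\frac{\|\Pi\alpha_\xi\|^2}{\|\alpha_\xi\|^2}
=\frac12-\pi\Theta_z+\pi\operatorname{Re}(S_z\xi^2)\qquad(|\xi|=1).
\end{equation}
The left side lies in $[0,1]$, so $\pi(|\Theta_z|+|S_z|)\leq1/2$.

Under a holomorphic change of coordinate $\zeta=F(z)$, the function $H$ acquires
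the term
$$-\frac1{2\pi}\log\Big|\frac{F(z)-F(w)}{z-w}\Big| .$$
This is the real part of a holomorphic function of $(z,w)$, so it affects only $S$.
Consequently $\Theta=e^{-2u(0)}\Theta_z$ depends only on the center of the chart,
and it defines a smooth function on $M$.

\emph{Step 2: removal of $S$.} Let $\inj(x)\geq\eps/2$, and let $\zeta$ be the
standard conformal coordinate mapping $B(x,\eps/4)$ onto $\DD$. Then
$\Theta_\zeta=4\tanh^2(\eps/8)\Theta(x)$. In particular $|\Theta(x)|\leq C(\eps)$.
Define $z$ by
$$\zeta=\tfrac12(z+\mu z^3),\qquad\mu=\tfrac\pi2S_\zeta .$$
Since $|\mu|\leq1/4$, this map is univalent near $\overline\DD$ and sends
$\overline\DD$ into $\{|\zeta|\leq5/8\}$. By Step 1,
$$\Theta_z=\Theta_\zeta/4,\qquad S_z=S_\zeta/4-\mu/(2\pi)=0 .$$
We obtain a disc $D_x\Subset B(x,\eps/4)$ for which the ratio \eqref{ratio} equals
\begin{equation}\label{iso}
\tfrac12-\pi\tanh^2(\eps/8)\,\Theta(x)
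\end{equation}
in every direction $\xi$.

\emph{Step 3: the integral of $\Theta$.} We claim that
\begin{equation}\label{mass}
\int_{\{\inj\geq\eps/2\}}\Theta\geq c(\eps)A .
\end{equation}

In case (a) the domain of integration is $M$. The Robin function
$\mathcal R=H(z,z)+u(z)/2\pi$ is globally defined. Since $g$ has curvature $-1$,
$$\Delta\mathcal R=\frac2A-4\Theta+\frac1{2\pi}.$$
Integrating gives $4\int\Theta=2+|\chi|$, which proves \eqref{mass}.

In case (b), let $\omega_1,\dots,\omega_{2\gamma}$ be an orthonormal basis of real
harmonic $1$-forms. The Hodge decomposition gives
$$\|\Pi\alpha\|^2+\|\Pi{*\alpha}\|^2=\|\alpha\|^2-\sum_j\langle\alpha,\omega_j\rangle^2 .$$
Together with \eqref{ratio} and the mean value property, this shows that
$4\Theta=\sum|\omega_j|^2$.

The harmonic forms $\omega$ such that both $\omega$ and $*\omega$ have zero periods
on all geodesics shorter than $\eps$ form a space of dimension at least
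$2\eps\gamma$. The primitive ones among these geodesics have disjoint standard
collars, each conformal to a cylinder $(-l,l)\times\mathbb R/2\pi\mathbb Z$ with
$l>1$. The set $\{\inj<\eps/2\}$ lies in the union of the cores $\{|t|<l-1\}$
\cite[Chapter 4]{Bu}. On a collar, such a form satisfies
$$\omega+i{*\omega}=\sum_{n\neq0}c_ne^{n(t+i\vartheta)}\,d(t+i\vartheta).$$
So the core carries at most the fraction $e^{-2}$ of $\int|\omega|^2$ over the
collar. Hence at least half of $\|\omega\|^2$ lies in $\{\inj\geq\eps/2\}$. The
left side of \eqref{mass} is therefore at least $\eps\gamma/4$.

\emph{Step 4: conclusion.} By \eqref{mass} and the bound $|\Theta|\leq C(\eps)$, we
have $\Theta\geq c(\eps)$ on a subset of $\{\inj\geq\eps/2\}$ of area at least
$c(\eps)A$. A maximal family of disjoint balls of radius $\eps/4$ centered in this
subset has at least $c(\eps)A$ members. By \eqref{iso}, the corresponding discs
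$D_x$ have the required property.
\end{proof}

\begin{pro}\label{excess}
For every $\eps\in(0,1]$ and $\theta>0$ there is $c>0$ such that every $\eps$-thick
surface with $\theta|\chi|\geq2$ satisfies
$$\Gamma_{\lfloor\theta|\chi|\rfloor}\geq c|\chi| .$$
\end{pro}

\begin{proof}
Take discs $D_1,\dots,D_n$ from Lemma \ref{discs}. After discarding some of them,
we have $c(\eps,\theta)|\chi|\leq n\leq\theta|\chi|/2$. For $I\subset\{1,\dots,n\}$,
let $P_I$ be the orthogonal projection onto
$\mathcal A_I=\bigoplus_{i\in I}\mathcal A_{D_i}$. Let $K_I=P_I\Pi P_I$, acting on
$\mathcal A_I$, and let $e_I$ be the number of its eigenvalues larger than
$\frac12-b$. Let $\nu_I$ be the sum of copies of $\nu_b$ placed on the discs $D_i$,
$i\in I$. We claim that
\begin{equation}\label{index}
N(\nu_I)\leq|I|+e_I .
\end{equation}

Given $f\in C^\infty(M)$, let $\tilde f\in H^1(M)$ be its harmonic replacement in
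these discs, and put $\alpha=P_I\,d\tilde f$. By the mean value property,
$\|\alpha\|^2$ is the sum over $i\in I$ of the quantities
$\pi|\nabla\tilde f(0)|^2$, computed in the coordinates of the discs. Impose on $f$
the $|I|$ mean value conditions of Lemma \ref{model}. Impose also the $e_I$
conditions that $\alpha$ be orthogonal to the eigenvectors counted by $e_I$. Then
$$\|\alpha\|^2=\langle\Pi\alpha,d\tilde f\rangle
\leq(\tfrac12-b)^{1/2}\|\alpha\|\,\|d\tilde f\| ,$$
and Lemma \ref{model} gives
$$Q_{\nu_I}(f)\geq(1-b)\|d\tilde f\|^2-\frac2{1-b}\|\alpha\|^2
\geq\frac{b^2}{1-b}\|d\tilde f\|^2\geq0 .$$
This proves \eqref{index}. By Lemma \ref{signed},
\begin{equation}\label{net}
\Gamma_{|I|+e_I}\geq8\pi\big((q-1)|I|-e_I\big).
\end{equation}

It remains to choose $I$ so that the discs interact little. The diagonal blocks of
$K_I$ are at most $\frac12-2b$. If $K_I'$ denotes the off-diagonal part, the
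min-max principle gives $e_I\leq b^{-2}\|K_I'\|_{HS}^2$, where $HS$ stands for the
Hilbert--Schmidt norm. For the full index set, $K_I$ is a contraction on a space of
dimension $2n$, so $\|K_I'\|_{HS}^2\leq2n$.

Put each $i$ in $I$ independently with probability $p=(q-1)b^2/4$. An off-diagonal
block survives with probability $p^2$. Hence
$$\mathbb E\big((q-1)|I|-e_I\big)\geq(q-1)pn-2p^2n/b^2=\tfrac12(q-1)pn .$$
Some $I$ does at least as well as this expectation. For that $I$ we have
$e_I\leq|I|$, so $|I|+e_I\leq2n\leq\theta|\chi|$. The result follows from
\eqref{net} and the monotonicity of $\Gamma_k$.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

\subsection*{Proof of Theorem \ref{main2}}

Put $\eta'=\eta/4\pi$, so that $\Gamma_n\geq2\eta'A$ and $n\geq2\eta'A$. Let $R$ and
$\delta$ be given by Proposition \ref{gain} for $\eta'$, and let $J=J(R)$ be given
by Lemma \ref{jump}. Let $m$ be the largest integer in $[1,n]$ with
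$\Gamma_m-\Gamma_{m-1}>J$, and set $m=0$ if there is none. We claim that
\begin{equation}\label{tail}
\Gamma_n-\Gamma_m\geq\min(\eta',\delta)A .
\end{equation}

This is clear if $\Gamma_m\leq\eta'A$. Otherwise $m\geq1$, and $m$ is a gap index.
Let $V=|\nabla\phi|^2$ be given by Theorem \ref{known}. If $V$ were not $R$-stable,
Lemma \ref{jump} and \eqref{maxpot} would give $\Lambda_m\leq\Lambda_{m-1}+J$,
contrary to the choice of $m$. So $V$ is $R$-stable, and $V\leq C_0$ by Lemma
\ref{sup}. Moreover $\int V=\Lambda_m\geq\Gamma_m>\eta'A$. Proposition \ref{gain}
provides $k\leq\eta'A\leq n$ with
$$\Gamma_n\geq\Gamma_k\geq\Lambda_m+\delta A\geq\Gamma_m+\delta A .$$
This proves \eqref{tail}.

For $m<k\leq n$, the increment $\Gamma_k-\Gamma_{k-1}$ lies in $[0,J]$. By
\eqref{tail}, at least $\min(\eta',\delta)A/J$ of these increments are positive.
Since $\eta'$, $\delta$ and $J$ depend only on $\eta$, the theorem follows.\qed

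\subsection*{Proof of Theorem \ref{main1}}

Let $n=\lfloor\theta|\chi|\rfloor$, so that $n\geq\theta|\chi|/2$. By Proposition
\ref{excess}, $\Gamma_n\geq c(\eps,\theta)|\chi|$. Theorem \ref{main2}, with
$\eta=\min(1,\theta/2,c(\eps,\theta))$, gives the required number of gap indices.
Theorem \ref{known} gives the maximizing metrics and the harmonic maps.\qed

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{signed}]
Put $k=N(\nu)$. We first reduce to smooth potentials. By the trace theorem, $\nu$
lies in the dual of $W^{1,3/2}(M)$, in which smooth functions are dense. Also
$\|f^2\|_{W^{1,3/2}}\leq C(M)\|f\|^2_{H^1}$. So there are smooth $V_j$ such that
$Q_{V_j}\to Q_\nu$ in the norm of quadratic forms on $H^1(M)$. In particular
$\int V_j\to\nu(M)$, and $Q_\nu$ has discrete spectrum relative to $L^2(M)$. For
$s>0$, the form $Q_\nu(f)+s\int f^2$ is coercive on the orthogonal complement of
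the $k$ eigenfunctions with negative eigenvalue. Hence $N(V_j-s)\leq k$ for large
$j$. Letting $j\to\infty$ and then $s\to0$, we see that it suffices to prove
$\int V\leq\Lambda_k$ for smooth $V$ with $N(V)\leq k$.

We may assume that $\int V>0$. Let $K=\max V$, and let $p\geq2$ be an integer with
$KA/p<\int V$. The functional
$$\mathcal F(h)=Q_V(h)+\frac Kp\int h^{2p}$$
has a minimizer $h\geq0$ in $H^1(M)$. It is nonzero, because $\mathcal F(1)<0$, and
it solves
$$\Delta h+Vh=Kh^{2p-1}.$$
By elliptic regularity and the maximum principle, $h$ is smooth and $0<h\leq1$. The
function $V'=h\Delta h+Vh^2=Kh^{2p}$ is smooth and positive, and $N(V')\leq k$ by
\eqref{ground}. Thus $\lambda_k(V'g)\geq1$, and
$$\Lambda_k\geq\int V'=-Q_V(h)\geq-\mathcal F(h)\geq-\mathcal F(1)
=\int V-\frac{KA}p .$$
Let $p\to\infty$.
\end{proof}

\end{document}
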